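# A short proof that flexible ultrafilters need not saturate any unstable theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malliaris and Shelah proved, from a measurable cardinal, that there is a flexible regular ultrafilter which saturates every countable stable theory and no unstable theory. We give a short proof that uses no model theory beyond Łoś's theorem and the basic properties of types. It needs no forking, no dichotomy between independence and strict order, and no theorem about Keisler's order.

## 1. The theorem

Let $D$ be an ultrafilter on a set $J$ of infinite size $\lambda$. A function $f:J\to\omega$ is *nonstandard* if, for each $n$, we have $f>n$ almost everywhere (a.e.). A *cover* is a map $s:J\to[\lambda]^{<\omega}$ such that each $i<\lambda$ belongs to $s(t)$ for almost all $t$. We recall the usual definitions.

- $D$ is *regular* if it has a cover. It is then uniform, since $\bigcup_{t\in X}s(t)=\lambda$ for every $X\in D$.
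- $D$ is *$\lambda$-flexible* [5] if for every nonstandard $f$ there are $X_i\in D$ $(i<\lambda)$ with each $t$ in $X_i$ for at most $f(t)$ indices $i$. Equivalently, some cover satisfies $|s|\le f$ a.e. (Given $s$, take $X_i=\{t:i\in s(t),\ |s(t)|\le f(t)\}$.)
- $\operatorname{lcf}(\aleph_0,D)$ is the coinitiality of the nonstandard part of $\omega^J/D$.
- $D$ is *$\mu^+$-good* if for every $h:[\mu]^{<\omega}\to D$ there are $Y_i\in D$ with $\bigcap_{i\in u}Y_i\subseteq h(u)$ for all nonempty finite $u$. It is *good* if it is $\lambda^+$-good.
- $D$ is *good for equality* if any set of at most $\lambda$ elements $a$ of a $D$-ultrapower can be assigned sets $Y_a\in D$ such that $a(t)\ne b(t)$ whenever $a\neq b$ and $t\in Y_a\cap Y_b$.

A formula $\varphi(x,y)$, where $x,y$ are finite tuples, has the *order property* in $M$ if for every $n$ there are $a_i,b_i$ $(i<n)$ in $M$ with $M\models\varphi(a_i,b_j)\iff j\le i$. A complete theory is *stable* if no formula has the order property in its models.

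**Theorem** (Malliaris–Shelah [6, Theorem 6.4 and Corollary 6.5]). *Let $\kappa>\aleph_0$ be measurable and $\lambda\ge2^\kappa$. There is a regular uniform ultrafilter $D$ on $\lambda$ such that:*

**(a)** *$D$ is $\lambda$-flexible and $\operatorname{lcf}(\aleph_0,D)\ge\lambda^+$.*

**(b)** *$M^\lambda/D$ is $\lambda^+$-saturated for every model $M$ of a countable stable theory.*

**(c)** *If $\varphi$ has the order property in $M$, then $M^\lambda/D$ omits a partial $\varphi$-type of size at most $2^\kappa$. Hence $M^\lambda/D$ is not $(2^\kappa)^+$-saturated when $M$ is a model of the theory of the random graph, or of any other unstable theory.*

**(d)** *$D$ is not $(2^\kappa)^+$-good, hence not good, and it is not good for equality.*

The statement in [6] also assumes $\lambda^\kappa=\lambda$, which is not needed. Since flexibility is equivalent to being OK for regular ultrafilters, the theorem addresses Dow's problem [1] of separating OK from good.

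### Previous proofs

The ultrafilter in [6] is the product of a good ultrafilter, supplied by Kunen's theorem [4], and a countably complete one. The verification draws on substantial parts of classification theory.

Part (b) is deduced from Shelah's saturation theorem for ultrapowers of stable theories [9, VI.5]. That theorem rests on forking and on a characterization of saturation by maximal indiscernible sets.

Part (c) is first proved for the random graph, by showing $|\kappa^\kappa/E|=2^\kappa$ for a measure $E$ and diagonalizing. It is transferred to other theories by the minimality of the random graph among unstable theories in Keisler's order. This uses two more theorems of Shelah: every unstable theory has the independence property or the strict order property [9, II.4], and the strict order property is Keisler-maximal [9, VI.2.6].

The sequel [7] shows that flexibility alone implies (b), again through [9, VI.5]. It also constructs a flexible ultrafilter that is not $\kappa^{++}$-good, a conclusion that does not include (c). I know of no other proof of the full theorem.

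### What is new

We keep the product construction of [6] and replace both saturation arguments.

1. **Stable theories (§3).** Flexibility directly realizes any $\lambda$ formulas of a definable type. This replaces Shelah's saturation theorem.
2. **Unstable theories (§4).** For any formula with the order property we write down one explicit omitted type. A realization would make the set of standard elements of $(\kappa^+)^\kappa/E$ internal. This replaces the cardinality computation, the diagonalization, the dichotomy and the maximality theorem.

To make the proof self-contained, we also prove the classical ingredients it uses: a special case of Kunen's theorem, definability of types, and the fact that this set of standard elements is not internal.

## 2. The ultrafilter

Consider the following property of an ultrafilter on a set of size $\lambda$.

> **(F)** For every set $H$ of at most $\lambda$ nonstandard functions, there is a cover $s$ such that, for each $f\in H$, we have $|s|\le f$ a.e.

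Taking $H$ empty gives regularity, and taking $H$ a singleton gives flexibility. In general, $\max(|s|-1,0)$ is nonstandard and lies strictly below every member of $H$. So (F) implies (a).

The first lemma stands in for Kunen's theorem, which [6] quotes. Its proof is Kunen's method, with the independent functions of Engelking and Karłowicz [2].

**Lemma 1.** *Some ultrafilter $U$ on a set $I$ of size $\lambda$ satisfies* (F).

*Proof.* Let $I$ be the set of pairs $(w,r)$ with $w\in[\lambda]^{<\omega}$ and $r:\mathcal P(w)\to[\lambda]^{<\omega}$. For $X\subseteq\lambda$ put $g_X(w,r)=r(X\cap w)$. Finitely many distinct sets $X$ have distinct traces on some $w$, so the corresponding functions $g_X$ take any prescribed values at some point of $I$.

For a set $G$ of these functions, a *$G$-cell* is a set
$$\{t:g_1(t)=u_1,\dots,g_k(t)=u_k\},$$
where $k\ge0$, the $g_l\in G$ are distinct, and $u_l\in[\lambda]^{<\omega}$. We enlarge a filter $\mathcal F$ and shrink $G$, maintaining the condition
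$$\text{every member of $\mathcal F$ meets every $G$-cell.}\tag{$*$}$$
Start with $\mathcal F=\{I\}$ and all $2^\lambda$ functions $g_X$. List the sets $H\subseteq\omega^I$ of size at most $\lambda$ in order type $2^\lambda$, and treat each as follows.

*Case 1: there are $A\in\mathcal F$, a $G$-cell $C$, a finite $H_0\subseteq H$ and $n<\omega$ with $A\cap C\subseteq\bigcup_{f\in H_0}\{f\le n\}$.* Add $C$ to $\mathcal F$ and delete its defining functions from $G$. The intersection of $C$ with a new cell is an old cell, so $(*)$ persists.

*Case 2: otherwise.* Delete one function $g$ from $G$. Add to $\mathcal F$ the sets $\{t:i\in g(t)\}$ for $i<\lambda$ and $\{t:|g(t)|\le f(t)\}$ for $f\in H$. To check $(*)$, take $A$ in the old filter, a new cell $C$, and finite sets $u\subseteq\lambda$ and $H_0\subseteq H$. Since $C\cap\{g=u\}$ is an old cell and Case 1 fails, some $t\in A\cap C$ has $g(t)=u$ and $f(t)>|u|$ for all $f\in H_0$, as required.

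At limits take the union of the filters and the intersection of the sets $G$. This preserves $(*)$. Each step deletes finitely many functions, so $G$ is nonempty at every step.

Extend the final filter to an ultrafilter $U$. If all members of $H$ are $U$-nonstandard, Case 1 cannot have occurred at $H$. So Case 2 supplied the required cover $g$. ∎

Fix a nonprincipal countably complete ultrafilter $E$ on $\kappa$. This is our only use of measurability. Let $J=I\times\kappa$, a set of size $\lambda$, and define
$$X\in D\iff\{\varepsilon:\{t:(t,\varepsilon)\in X\}\in U\}\in E.$$
Taking sections identifies $M^J/D$ with $(M^I/U)^\kappa/E$.

**Lemma 2.** *$D$ satisfies* (F), *and hence* (a).

*Proof.* Let $H$ be given. For each $\varepsilon$, apply (F) for $U$ to those sections $f(\cdot,\varepsilon)$, $f\in H$, that are $U$-nonstandard, obtaining a cover $s_\varepsilon$. By countable completeness, each $f\in H$ has $U$-nonstandard sections for almost all $\varepsilon$. So $s(t,\varepsilon)=s_\varepsilon(t)$ works. ∎

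## 3. Stable theories: proof of (b)

Let $M$ be a model of a countable stable theory and let $N=M^J/D$. Every type over at most $\lambda$ parameters extends to a complete type $p(x)$ over $N$. It therefore suffices to realize any $\lambda$ formulas of such a $p$.

**The type $p$ is definable.** This is Shelah's theorem [9, II.2.2], and the argument is standard (compare [8, Chapter 1]). Fix $\varphi(x,y)$ and suppose that $P=\{b:\varphi(x,b)\in p\}$ is not definable in $N$ with parameters. Then for every finite $C\subseteq N$ there are $b\in P$ and $b'\notin P$ with $\varphi(c,b)\leftrightarrow\varphi(c,b')$ for all $c\in C$. Otherwise $P$ would be a Boolean combination of the sets $\varphi(c,N)$, $c\in C$.

Put $\psi(x;y,y')=\varphi(x,y)\wedge\neg\varphi(x,y')$. Recursively choose such a pair $b_n,b_n'$ for $C=\{c_i:i<n\}$. Then choose $c_n\in N$ satisfying $\psi(x;b_j,b'_j)$ for all $j\le n$, which is possible because these formulas belong to $p$. Now $\psi(c_i;b_j,b_j')$ holds exactly when $j\le i$, contradicting stability.

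**Realization.** List all formulas as $\varphi_k(x,y_k)$, $k<\omega$. Choose formulas $\delta_k$ and parameters $e_k$ in $N$ with
$$\varphi_k(x,b)\in p\iff N\models\delta_k(b,e_k).$$
Fix representatives of the elements of $N$. Call $t\in J$ *$n$-consistent* if every subset of size at most $n$ of
$$p_{t,n}=\{\varphi_k(x,b):k<n,\ M\models\delta_k(b,e_k(t))\}$$
has a solution in $M$. For fixed $n$, this is a first-order property of $e_0(t),\dots,e_{n-1}(t)$. It holds of $e_0,\dots,e_{n-1}$ in $N$, because $p$ is finitely satisfiable. By Łoś's theorem, almost every $t$ is $n$-consistent. Also, every $t$ is $0$-consistent.

Fix any nonstandard function $m$, for example the size of a cover. Let $f(t)$ be the largest $n\le m(t)$ for which $t$ is $n$-consistent. Then $f$ is nonstandard, so flexibility gives a cover $s$ with $|s|\le f$ a.e.

Let $\varphi_{k_i}(x,b_i)$, $i<\lambda$, be formulas of $p$. Whenever $|s(t)|\le f(t)$, choose $c(t)\in M$ satisfying
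$$\{\varphi_{k_i}(x,b_i(t)):i\in s(t)\}\cap p_{t,f(t)}.$$
Elsewhere choose $c(t)$ arbitrarily. For each $i$, almost every $t$ satisfies $i\in s(t)$, $k_i<f(t)$ and $\delta_{k_i}(b_i(t),e_{k_i}(t))$. Hence $c/D$ realizes all the given formulas. ∎

## 4. Unstable theories: proof of (c) and (d)

Write $X^*=X^\kappa/E$, and let $\Omega=(\kappa^+)^*$. This set is well ordered: by countable completeness, an infinite descending sequence would descend at some coordinate. An element of $\Omega$ is *standard* if it is represented by a constant function. A subset of $\Omega$ is *internal* if it has the form $\prod_\varepsilon X_\varepsilon/E$, that is, $\{h/E:h(\varepsilon)\in X_\varepsilon\text{ a.e.}\}$, with $X_\varepsilon\subseteq\kappa^+$.

**Step 1. The set of standard elements is not internal.** This is the familiar fact that $j''\kappa^+$ does not belong to the ultrapower (see [3]).

Suppose $\prod_\varepsilon X_\varepsilon/E$ contains every standard element. Let $W=\{\varepsilon:|X_\varepsilon|=\kappa^+\}$. The sets $X_\varepsilon$ with $\varepsilon\notin W$ together have at most $\kappa$ elements, so they all miss some $\alpha<\kappa^+$. Since $\alpha\in X_\varepsilon$ a.e., we have $W\in E$. Choose pairwise distinct $h(\varepsilon)\in X_\varepsilon$ for $\varepsilon\in W$. Then $h/E$ belongs to the internal set. It is not standard, because $E$ is nonprincipal.

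Let $z:\Omega\to\{0,1\}$ be the characteristic function of the standard elements. We shall construct a type saying that binary search on $x$ returns $z$.

**Step 2. Binary search.** Let $\varphi$ have the order property in $M$, and put $N=M^I/U$, so that $N^*=M^J/D$. We use the usual passage from an order to a tree, as in [9, II.2].

Let $S$ be the set of binary sequences of length less than $\kappa^+$. Order $S$ linearly by padding each sequence with the value $\tfrac12$ to length $\kappa^+$ and comparing lexicographically. For $\alpha<\operatorname{lh}(\nu)$, we then have $\nu{\restriction}\alpha\preceq\nu$ if and only if $\nu(\alpha)=1$.

Since $|S|=2^\kappa\le\lambda$, we may identify $S$ with a subset of $\lambda$. Take a cover $s$ for $U$. For each $t\in I$, the order property supplies tuples $a_\eta(t),b_\eta(t)$ for $\eta\in s(t)\cap S$ such that $\varphi(a_\nu(t),b_\eta(t))$ holds exactly when $\eta\preceq\nu$. Choose the remaining tuples arbitrarily. By Łoś's theorem, the resulting tuples in $N$ satisfy
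$$\varphi(a_\nu,b_{\nu\restriction\alpha})\iff\nu(\alpha)=1\qquad(\nu\in S,\ \alpha<\operatorname{lh}(\nu)).\tag{1}$$
For each $x$-tuple $c$ in $N$, define $z_c:\kappa^+\to\{0,1\}$ by the recursion
$$z_c(\alpha)=1\iff\varphi(c,b_{z_c\restriction\alpha}).\tag{2}$$

Now take the $E$-ultrapower of $N$, $S$ and $\kappa^+$, together with all these maps. By Łoś's theorem, the members of $S^*$ may be identified with binary sequences on proper initial segments of $\Omega$. Each $x$-tuple $c$ in $N^*$ gives a function $z_c:\Omega\to\{0,1\}$ whose restrictions $z_c{\restriction}\alpha$ lie in $S^*$, and (1) and (2) continue to hold. Each $z_c$ is the characteristic function of an internal set, so **$z_c\neq z$** by Step 1.

**Step 3. The omitted type.** Write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$, and put
$$q(x)=\{\varphi(x,b_{z\restriction\alpha})^{z(\alpha)}:\alpha\in\Omega,\ z{\restriction}\alpha\in S^*\}.$$
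Then $|q|\le|\Omega|\le(\kappa^+)^\kappa=2^\kappa$.

Given finitely many formulas of $q$, let $\alpha$ be the largest index that occurs. The sequence $\nu=(z{\restriction}\alpha)^\frown z(\alpha)$ belongs to $S^*$, and $a_\nu$ satisfies these formulas by (1). So $q$ is consistent.

Suppose $c$ realizes $q$. Since $\Omega$ is well ordered, there is a least $\alpha$ with $z_c(\alpha)\ne z(\alpha)$. Then $z{\restriction}\alpha=z_c{\restriction}\alpha\in S^*$. By (2) and the definition of $q$,
$$z_c(\alpha)=1\iff\varphi(c,b_{z\restriction\alpha})\iff z(\alpha)=1,$$
a contradiction. This proves (c). ∎

**Proof of (d).** Apply (c) to the edge relation of the random graph $M$, which has the order property. We obtain disjoint sets $A,B\subseteq M^J/D$, of size at most $2^\kappa$, such that no vertex is adjacent to all of $A$ and none of $B$.

If $D$ were good for equality, there would be sets $Y_a\in D$ $(a\in A\cup B)$ with $a(t)\neq b(t)$ whenever $a\ne b$ and $t\in Y_a\cap Y_b$. Such sets would also exist if $D$ were $(2^\kappa)^+$-good: apply goodness to
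$$u\mapsto\{t:\text{the vertices }a(t),\ a\in u,\text{ are distinct}\}.$$
By regularity we may shrink the $Y_a$ so that each $t$ lies in only finitely many. The finite sets
$$\{a(t):a\in A,\ t\in Y_a\}\quad\text{and}\quad\{b(t):b\in B,\ t\in Y_b\}$$
are disjoint, so some vertex $c(t)$ is adjacent to all of the first and none of the second. Then $c/D$ is adjacent to all of $A$ and none of $B$, a contradiction. ∎

Transporting $D$ along a bijection $J\to\lambda$ completes the proof of the theorem.

## References

1. A. Dow, *Good and OK ultrafilters*, Trans. Amer. Math. Soc. 290 (1985), 145–160.
2. R. Engelking and M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965), 275–285.
3. A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
4. K. Kunen, *Ultrafilters and independent sets*, Trans. Amer. Math. Soc. 172 (1972), 299–306.
5. M. Malliaris, *Hypergraph sequences as a tool for saturation of ultrapowers*, J. Symbolic Logic 77 (2012), 195–223.
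6. M. Malliaris and S. Shelah, *Constructing regular ultrafilters from a model-theoretic point of view*, Trans. Amer. Math. Soc. 367 (2015), 8139–8173. Numbering follows arXiv:1204.1481.
7. M. Malliaris and S. Shelah, *Model-theoretic properties of ultrafilters built by independent families of functions*, J. Symbolic Logic 79 (2014), 103–134; arXiv:1208.2579.
8. A. Pillay, *Geometric Stability Theory*, Oxford University Press, 1996.
9. S. Shelah, *Classification Theory and the Number of Non-Isomorphic Models*, revised ed., North-Holland, 1990.
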